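\documentclass[reqno,12pt,a4paper]{amsart}

\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,graphicx}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cX}{\mathcal X}
\newcommand{\bP}{\mathbf P}
\newcommand{\bT}{\mathbf T}
\newcommand{\sX}{\mathsf X}
\newcommand{\sx}{\mathsf x}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\sym}{\mathrm s}
\newcommand{\bigast}{\mathop{\scalebox{1.5}{\raisebox{-0.2ex}{$\ast$}}}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

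\begin{document}

\title[Trees, martingales and $L^q$-dimensions]{Trees, martingales and the $L^q$-dimensions of dynamically driven self-similar measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Corso and Shmerkin computed the $L^q$-dimensions of dynamically driven self-similar measures in $\R^d$, assuming exponential separation and unsaturation on lines. We give a short, self-contained proof of their theorem. The inverse theorem for convolutions, with the additive combinatorics and entropy theory behind it, is replaced by H\"older's inequality and two martingales on a binary tree. We also show that a continuity property, used tacitly in the original proof of the uniform upper bound, cannot be dropped.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{The setup: models and the measures they generate}

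The purpose of this paper is to give a simple proof of the main theorem of Corso and Shmerkin \cite{CS}. That theorem extends to $\R^d$ the result by which Shmerkin \cite{Shm19} settled Furstenberg's slicing conjecture. We begin by recalling its setting.

Let $\sX$ be a compact metrizable space, and let $\bT\colon\sX\to\sX$ be a continuous map with exactly one invariant Borel probability measure $\bP$. Write $S_a$ for the map $z\mapsto az$ on $\R^d$, and $f\mu$ for the image of a measure $\mu$ under a map $f$.

\begin{defn}[Pleasant model]
Let $0<\lambda<1$, and let $\Delta$ be a Borel map from $\sX$ to the finitely supported probability measures on $\R^d$, with the weak$^*$ topology. We call $\cX=(\sX,\bT,\bP,\Delta,\lambda)$ a \emph{pleasant model} if $\Delta$ is continuous at $\bP$-almost every point, and the sets $\supp\Delta(\sx)$ have bounded cardinality and lie in a common ball. The \emph{dynamically driven self-similar measures} of the model, and their approximations, are
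\[
\mu_\sx=\bigast_{i=0}^{\infty}S_{\lambda^i}\Delta(\bT^i\sx),\qquad
\mu_{\sx,n}=\bigast_{i=0}^{n-1}S_{\lambda^i}\Delta(\bT^i\sx).
\]
\end{defn}

With $\mu_{\sx,0}=\delta_0$, we have for all $n\ge0$
\begin{equation}\label{eq:ss}
\mu_\sx=\mu_{\sx,n}*S_{\lambda^n}\mu_{\bT^n\sx}.
\end{equation}
If $\pi$ is an orthogonal projection, replacing $\Delta$ by $\pi\Delta$ gives a pleasant model $\pi\cX$, whose measures are the $\pi\mu_\sx$.

\subsection{Dimensions, unsaturation and separation}

Fix $q>1$. Let $\cD_m$ be the partition of $\R^d$ into dyadic cubes of side $2^{-m}$, and put
\[
D_m(\sx)=-\frac{\log_2\sum_{Q\in\cD_m}\mu_\sx(Q)^q}{(q-1)m}.
\]
For a finitely supported measure $\nu$, let $\|\nu\|_q^q=\sum_z\nu(\{z\})^q$. The \emph{$L^q$-dimension} of the model and its \emph{symbolic $L^q$-dimension} are
\[
D_\cX(q)=\liminf_{m\to\infty}\int D_m\dd\bP,\qquad
D^\sym_\cX(q)=\frac{\int\log\|\Delta(\sx)\|_q^q\dd\bP(\sx)}{(q-1)\log\lambda}.
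\]

\begin{defn}[Unsaturation on lines]
The model is \emph{$q$-unsaturated on lines} if $D_\cX(q)<D_{\pi\cX}(q)+1$ for every orthogonal projection $\pi$ onto a hyperplane.
\end{defn}

\begin{defn}[Exponential separation]
The model satisfies \emph{exponential separation} if for $\bP$-almost every $\sx$ there is an integer $R\ge1$ such that, for infinitely many $n$, distinct choices of $(z_i)_{i<n}\in\prod_{i<n}\supp\Delta(\bT^i\sx)$ give sums $\sum_{i<n}\lambda^iz_i$ at distance at least $\lambda^{Rn}$.
\end{defn}

\subsection{Main result}

We prove the following result, which is \cite[Theorem 1.9]{CS}.

\begin{thm}[Corso--Shmerkin]\label{thm:main}
Let $q>1$, and let $\cX$ be a pleasant model in $\R^d$ that is $q$-unsaturated on lines and satisfies exponential separation. Then
\[
D_\cX(q)=D^\sym_\cX(q).
\]
Moreover, $D_m\to D_\cX(q)$ almost everywhere, and $\liminf_m\inf_{\sx\in\sX}D_m(\sx)\ge D_\cX(q)$. The convergence $D_m\to D_\cX(q)$ is uniform on $\sX$ provided that
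\begin{equation}\label{eq:C}
\sx\mapsto\|\Delta(\sx)\|_q\ \text{ is continuous at $\bP$-almost every point.}\tag{C}
\end{equation}
\end{thm}

\begin{rmk}
Condition \eqref{eq:C} does not appear in the statement in \cite{CS}, but it is used there: the proof of the upper bound \cite[Proposition 2.9]{CS} applies to $\log\|\Delta\|_q$ an ergodic theorem for almost everywhere continuous functions. The condition is automatic if one topologizes finitely supported measures as in \cite{Shm19}, where the number of atoms is locally constant. It is not automatic for the weak$^*$ topology, in which atoms can merge, and in Section~\ref{sec:example} we show that uniform convergence is false without it. So \eqref{eq:C} is a necessary correction to the statement. It concerns only the easy inequality, and our proof uses it only in Proposition~\ref{prop:upper}.
\end{rmk}

\subsection{Overview of the argument}

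The proofs in \cite{Shm19} and \cite{CS} follow the strategy of Hochman \cite{Hoc14}. Their core is a flattening estimate: convolving $\mu_\sx$ with a measure $\nu$ that is far from being an atom lowers the $L^q$-norm by an exponential factor. Both papers derive this from an inverse theorem. The one used in \cite{CS} is the main result of \cite{Shm23}. It rests on the asymmetric Balog--Szemer\'edi--Gowers theorem, the Pl\"unnecke--Ruzsa inequalities, Hochman's theorem on convolution powers \cite{Hoc17} and several rounds of uniformization, and its application takes a further pruning argument.

Shmerkin and Usuki \cite{SU} have since adapted the methods of \cite{Shm19,CS} to Markov-driven measures. Short proofs exist for some related results. Austin \cite{Aus} gave one for the slicing conjecture, and Kittle and Kogler \cite{KK} report one for Hochman's theorem on the line, alongside their solution of the exact overlaps conjecture. Neither result is about $L^q$-dimensions.

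We prove the flattening estimate (Theorem~\ref{thm:flat}) directly, in three steps.
\begin{enumerate}
\item Apart from a remainder with few atoms, $\nu$ is a mixture of uniform measures on binary trees whose branchings occur at well separated scales (Lemma~\ref{lem:count}).
\item A branch of such a tree determines vectors $v_1,\dots,v_J$. Let $h_v$ be a second difference, with step $v$, of a Lipschitz function. Up to a small error, $\sum_ih_{v_i}$ is a sum of two martingales. H\"older's inequality then shows that convolution with the tree lowers the $L^q$-norm of a function $f$ whenever multiplication by $\exp(-\sum_ih_{v_i})$ does so along every branch (Lemma~\ref{lem:mart}).
\item Take for $h_v$ the logarithm of the density of $\mu_\sx$ at scale $|v|$, minus its average along a long progression with step $v$. Multiplying the density by $e^{-h_v}$ replaces it by its geometric mean along the progression. By unsaturation, this lowers the norm by a large factor at each branching.
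\end{enumerate}
Besides elementary inequalities, the only result we quote is Kingman's ergodic theorem.

Several ingredients come from earlier work. The reduction to a flattening estimate is from \cite{Hoc14,Shm19}, and the idea that unsaturation yields a gain wherever $\nu$ branches is from \cite{CS}. The cocycle in \S\ref{subsec:cocycle} goes back to \cite{NPS}, and Proposition~\ref{prop:cocycle} is a version of \cite[Propositions 2.12 and 3.2]{CS}, proved by the method of \cite{KW,Fur}. The recursion in step (1) imitates the proof of the Sauer--Shelah lemma \cite{Sau}. Step (2) was suggested by the forward--backward martingale decomposition of Lyons and Zheng \cite{LZ}, as used for the Carne--Varopoulos bound \cite{Pey}, and by the width functions of Alberti, Cs\"ornyei and Preiss \cite{ACP}. What we believe to be new is Lemma~\ref{lem:mart} and its use in step (3).

\subsection{Notation and conventions}

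From now on logarithms are natural, and $q'=q/(q-1)$. Measures on $\R^d$ are positive, finite and compactly supported, and $\|\nu\|_1$ is the total mass of $\nu$. Balls $B(z,r)$ are closed and Euclidean. A set is \emph{$r$-separated} if its distinct points are at distance at least $r$. A \emph{grid} is a partition of $\R^d$ obtained from $\cD_0$ by a similarity, and its \emph{mesh} is the side of its cubes.

We write $A\ll B$ or $A=O(B)$ if $|A|\le CB$, where $C$ depends only on $d$, $q$ and the model. Further dependencies appear as subscripts, and $A\asymp B$ means $A\ll B\ll A$. It is convenient to use the exponents
\[
\gamma=\frac{D_\cX(q)}{q'},\qquad \gamma_\pi=\frac{D_{\pi\cX}(q)}{q'},\qquad
\gamma^\sym=\frac{D^\sym_\cX(q)}{q'}=\frac{\int\log\|\Delta\|_q\dd\bP}{\log\lambda}.
\]

\section{Preliminaries}

\subsection{Smoothed moments}

For a measure $\mu$, a scale $r>0$ and a positive function $w$, define
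\[
\mu^{[r]}(z)=\int e^{-|z-y|/r}\dd\mu(y),\qquad
M_r(\mu;w)=r^{-d/q}\,\big\|w\,\mu^{[r]}\big\|_{L^q(\R^d)},\qquad M_r(\mu)=M_r(\mu;1).
\]
The function $\mu^{[r]}(z)$ is a substitute for $\mu(B(z,r))$. Its advantage is that $\log\mu^{[r]}$ is $(1/r)$-Lipschitz when $\mu\ne0$. Likewise, moving the mass of $\mu$ by distances at most $cr$ changes $\mu^{[r]}$ pointwise by a factor at most $e^c$. The functional $M_r$ is monotone, homogeneous, subadditive and translation invariant, and
\[
(\nu*\mu)^{[r]}=\nu*\mu^{[r]},\qquad M_r(\nu*\mu)\le\|\nu\|_1M_r(\mu),\qquad M_{ar}(S_a\mu)=M_r(\mu)\quad(a>0).
\]

\begin{lem}\label{lem:grid}
If $\cG$ is a grid of mesh $\asymp r$, then $M_r(\mu)^q\asymp\sum_{Q\in\cG}\mu(Q)^q$.
\end{lem}

\begin{proof}
Let $g=\sum_Q\mu(Q)\mathbf 1_Q$, so that $r^{-d}\int g^q\asymp\sum_Q\mu(Q)^q$. Spreading the mass of $\mu$ evenly within each cube moves it by $O(r)$. Hence $g\ll\mu^{[r]}\ll g*(r^{-d}e^{-|\cdot|/r})$, and Young's inequality finishes the proof.
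\end{proof}

In particular, $M_r(\mu)\asymp M_{r'}(\mu)$ when $r\asymp r'$, and the choice of grid in the definition of $L^q$-dimensions is immaterial. A probability measure $\mu$ on a ball of radius $2$ charges $O(r^{-d})$ cubes when $r\le1$, so by H\"older's inequality
\begin{equation}\label{eq:trivial}
r^{d/q'}\ll M_r(\mu)\ll1\qquad(0<r\le1).
\end{equation}

Call $w$ an \emph{$r$-weight} if $\log w$ is $(4/r)$-Lipschitz. An $r$-weight is also an $s$-weight for every $s\le r$. The next lemma is our only tool for passing between scales.

\begin{lem}\label{lem:local}
Let $0<s\le r$, let $w$ be an $r$-weight, and let $\theta_j$ be finitely many measures with $\supp\theta_j\subset B(a_j,2r)$. Then
\[
M_s\Big(\sum_j\theta_j;w\Big)\ll M_r\Big(\sum_jM_s(\theta_j)\,\delta_{a_j};w\Big).
\]
\end{lem}

\begin{proof}
By scaling, assume $r=1$. We claim that for all $j$ and $z$,
\[
s^{-d/q}\big\|\theta_j^{[s]}\big\|_{L^q(B(z,1))}\ll M_s(\theta_j)\,e^{-|z-a_j|}.
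\]
This is clear if $|z-a_j|\le4$. Otherwise, normalizing $\theta_j$ to have mass $1$, the left-hand side is
\[
\ll s^{-d/q}e^{-(|z-a_j|-3)/s}\ll s^{-d/q}e^{-1/s}e^{-|z-a_j|}\ll s^{d/q'}e^{-|z-a_j|},
\]
and the claim follows from \eqref{eq:trivial}. Since $w\ll w(z)$ on $B(z,1)$, the triangle inequality gives
\[
s^{-d/q}\Big\|w\sum_j\theta_j^{[s]}\Big\|_{L^q(B(z,1))}\ll w(z)\sum_jM_s(\theta_j)\,e^{-|z-a_j|}.
\]
Now take $L^q$-norms in $z$.
\end{proof}

\subsection{Bounds from unique ergodicity}\label{subsec:cocycle}

Fix a pleasant model $\cX$. Dilating all the $\Delta(\sx)$ by a common factor affects neither the hypotheses nor the conclusions of Theorem~\ref{thm:main}, so we assume that they are supported in $B(0,1-\lambda)$. Then all the $\mu_\sx$ and $\mu_{\sx,n}$ are supported in $B(0,1)$. By \eqref{eq:ss},
\begin{equation}\label{eq:coarse}
\mu_{\sx,n}^{[r]}\asymp\mu_\sx^{[r]}\qquad\text{whenever }\lambda^n\le r.
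\end{equation}
Suppose that $s,\lambda^n\le r$, that $w$ is an $r$-weight, and that $\supp\theta\subset B(0,2r)$. Applying Lemma~\ref{lem:local} to the translates of $\theta$ by the atoms of $\mu_{\sx,n}$, and then \eqref{eq:coarse}, we get
\begin{equation}\label{eq:submult}
M_s(\mu_{\sx,n}*\theta;w)\ll M_s(\theta)\,M_r(\mu_\sx;w).
\end{equation}
The same holds, with the same constant, for every projected model.

We need two standard facts. The first is Kingman's theorem \cite{Kin}, which applies because $\bP$ is ergodic: if the bounded Borel functions $\psi_n$ satisfy $\psi_{n+k}\le\psi_n+\psi_k\circ\bT^n$, then $\frac1n\int\psi_n\dd\bP$ has a limit in $[-\infty,\infty)$, and $\psi_n/n$ tends to this limit almost everywhere. The second is that, for every bounded Borel function $\psi$ that is continuous almost everywhere,
\begin{equation}\label{eq:ue}
\frac1n\sum_{j<n}\psi(\bT^j\sx)\longrightarrow\int\psi\dd\bP\qquad\text{uniformly in }\sx.
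\end{equation}
Indeed, for any points $\sx_n$, the limit points of $\frac1n\sum_{j<n}\delta_{\bT^j\sx_n}$ are invariant. These measures therefore converge to $\bP$, and the portmanteau theorem applies.

\begin{prop}\label{prop:cocycle}
Let $\pi$ be an orthogonal projection, possibly the identity.
\begin{enumerate}
\item For almost every $\sx$, we have $M_r(\pi\mu_\sx)=r^{\gamma_\pi+o(1)}$ as $r\to0$.
\item If $a<\gamma_\pi$, then $M_r(\pi'\mu_\sx)\ll_{a,\pi}r^a$ for all $\sx\in\sX$, all $0<r\le1$, and all orthogonal projections $\pi'$ in some neighbourhood of $\pi$.
\end{enumerate}
\end{prop}

\begin{proof}
It suffices to consider $r=\lambda^n$. Put $\psi^\pi_n(\sx)=\log M_{\lambda^n}(\pi\mu_\sx)+C$. By \eqref{eq:ss} and \eqref{eq:submult}, we can choose $C$, independently of $\pi$, so that $\psi^\pi_{n+k}\le\psi^\pi_n+\psi^\pi_k\circ\bT^n$. By \eqref{eq:trivial}, $\psi_n^\pi=O(n)$. Kingman's theorem gives (1), since Lemma~\ref{lem:grid} identifies the limit of $\frac1n\int\psi^\pi_n\dd\bP$ as $\gamma_\pi\log\lambda$.

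For (2), fix $k$ with $\int(\psi^\pi_k+1)\dd\bP<ka\log\lambda$. If $\|\pi'-\pi\|\le\lambda^k$, then $\pi'\mu_\sx$ arises from $\pi\mu_\sx$ by moving mass a distance at most $\lambda^k$, so $\psi_k^{\pi'}\le\psi_k^\pi+1$. Cut $\{0,\dots,n-1\}$ into consecutive blocks of length $k$, with a shorter block at each end. Using subadditivity and averaging over the $k$ possible offsets, we obtain
\[
\psi_n^{\pi'}(\sx)\le\frac1k\sum_{j<n}\big(\psi^\pi_k(\bT^j\sx)+1\big)+O_k(1).
\]
The map $\sx\mapsto\mu_\sx$ is weak$^*$ continuous at each point whose forward orbit avoids the discontinuities of $\Delta$. By dominated convergence, so is $\psi_k^\pi$, which is thus continuous almost everywhere. By \eqref{eq:ue}, the right-hand side above is at most $na\log\lambda$ for all large $n$, uniformly in $\sx$.
\end{proof}

\begin{prop}\label{prop:upper}
We have $\gamma\le\gamma^\sym$. If \eqref{eq:C} holds, then $M_r(\mu_\sx)\gg_\eps r^{\gamma^\sym+\eps}$ for all $\eps>0$, $\sx\in\sX$ and $0<r\le1$.
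\end{prop}

\begin{proof}
Merging atoms can only increase $\|\cdot\|_q$. So \eqref{eq:coarse} and Lemma~\ref{lem:grid} give
\[
M_{\lambda^n}(\mu_\sx)\gg\|\mu_{\sx,n}\|_q\ge\prod_{i<n}\|\Delta(\bT^i\sx)\|_q.
\]
The function $\log\|\Delta\|_q$ is bounded, so the product is $\lambda^{n(\gamma^\sym+o(1))}$ almost everywhere by the ergodic theorem. Under \eqref{eq:C}, this holds uniformly by \eqref{eq:ue}. Both claims follow, the first by Proposition~\ref{prop:cocycle}(1).
\end{proof}

By Lemma~\ref{lem:grid}, $D_m(\sx)=q'\log M_{2^{-m}}(\mu_\sx)/\log2^{-m}+O(1/m)$. The last two propositions therefore reduce all of Theorem~\ref{thm:main} to the inequality
\begin{equation}\label{eq:goal}
\gamma\ge\gamma^\sym.
\end{equation}

\section{A flattening theorem and the proof of Theorem \ref{thm:main}}

In this section $\cX$ is $q$-unsaturated on lines. Exponential separation is not needed until \S\ref{subsec:end}.

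\subsection{The gain from unsaturation}

Let $N\ge3d$ be an integer, to be chosen later. For $v\in\R^d\setminus\{0\}$, let
\[
\ell_v=\frac1{2N}\sum_{k=1}^N(\delta_{kv}+\delta_{-kv}).
\]
It is important that $\eta$ and the implicit constants in the next proposition do not depend on $N$.

\begin{prop}\label{prop:step}
There is $\eta>0$ such that, for all $\sx\in\sX$, all $0<s\le r\le1$ and all $r$-weights $w$,
\begin{align}
M_s(\mu_\sx;w)&\ll_\eps(s/r)^{\gamma-\eps}M_r(\mu_\sx;w)&&\text{for every }\eps>0,\label{eq:step}\\
M_s(\ell_v*\mu_\sx;w)&\ll N^{-\gamma-\eta}M_r(\mu_\sx;w)&&\text{if $|v|=s$ and $r=Ns$.}\label{eq:gain}
\end{align}
\end{prop}

\begin{proof}
Choose $n\ge0$ with $\lambda r<\lambda^n\le r$, and let $\beta=S_{\lambda^n}\mu_{\bT^n\sx}$. By Proposition~\ref{prop:cocycle}(2), $M_s(\beta)\asymp M_{s/r}(\mu_{\bT^n\sx})\ll_\eps(s/r)^{\gamma-\eps}$. Taking $\theta=\beta$ in \eqref{eq:submult} proves \eqref{eq:step}.

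Unsaturation says that $\gamma_\pi>\gamma-1/q'$ for every projection $\pi$ onto a hyperplane. These projections form a compact set. Hence Proposition~\ref{prop:cocycle}(2) provides $\eta>0$, depending only on $\cX$ and $q$, such that
\[
M_s(\pi\beta)\ll(s/r)^{\gamma-1/q'+\eta}\qquad\text{for all such }\pi.
\]
Now let $|v|=s$ and $r=Ns$, let $\pi$ be the projection onto $v^\perp$, and put $\theta=\ell_v*\beta$. Take a grid of mesh $s$ that has $v$ as an edge. Its cubes are arranged in columns $\pi^{-1}(Q')$, where $Q'$ runs over a grid in $v^\perp$. The column above $Q'$ has $\theta$-mass $\pi\beta(Q')$, and each of its cubes has $\theta$-mass at most $\pi\beta(Q')/N$. Therefore
\[
\sum_Q\theta(Q)^q\le N^{1-q}\sum_{Q'}\pi\beta(Q')^q.
\]
By Lemma~\ref{lem:grid}, $M_s(\theta)\ll N^{-1/q'}M_s(\pi\beta)\ll N^{-\gamma-\eta}$. As $\supp\theta\subset B(0,2r)$, \eqref{eq:gain} follows from \eqref{eq:submult}.
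\end{proof}

\subsection{Convolution with a tree}\label{subsec:trees}

Put $K=N^2$.

\begin{defn}[Trees]
A \emph{tree of height $0$} is a singleton in $\R^d$. A \emph{tree of height $J\ge1$} is a union of two disjoint trees $F',F''$ of height $J-1$, its \emph{halves}, such that
\[
\max\{\diam F',\diam F''\}\le\dist(F',F'')/K.
\]
The uniform probability measure on a tree $F$ is denoted by $\nu_F$.
\end{defn}

\begin{lem}\label{lem:count}
Let $k,J\ge0$ be integers. If $E$ is $r$-separated, $\diam E<K^kr$, and $E$ contains no tree of height $J$, then $|E|\le2^kK^{3dJ}$.
\end{lem}

\begin{proof}
If $J=0$ then $E$ is empty, and if $k=0$ then $|E|\le1$. For $k,J\ge1$ we use induction on $k$. Subdivide a cube containing $E$ so as to partition $E$ into at most $K^{3d}$ pieces, each of diameter less than $K^{k-2}r/3$. Call a piece \emph{rich} if it contains a tree of height $J-1$. Any two rich pieces are at distance less than $K^{k-1}r/3$, since otherwise $E$ would contain a tree of height $J$. So the union of the rich pieces has diameter less than $K^{k-1}r$. Applying the inductive hypothesis to this union and to each of the other pieces gives
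\[
|E|\le2^{k-1}K^{3dJ}+K^{3d}\cdot2^{k-1}K^{3d(J-1)}=2^kK^{3dJ}.\qedhere
\]
\end{proof}

Let $F$ be a tree of height $J$, and mark a point in each of the subtrees that occur in its construction. Every $y\in F$ determines a chain $F=F_0\supset F_1\supset\dots\supset F_J=\{y\}$, in which $F_i$ is a half of $F_{i-1}$. For $1\le i\le J$, let $a_i$ and $b_i$ be the marked points of $F_i$ and of $F_{i-1}\setminus F_i$, and let $v_i=v_i(y)=a_i-b_i$. Since $\diam F_i\le|v_i|/K$,
\begin{equation}\label{eq:lacunary}
|y-a_i|\le|v_i|/K,\qquad |v_{i+1}|\le|v_i|/K.
\end{equation}

The following lemma takes the place of the inverse theorem. It makes no reference to the model.

\begin{lem}\label{lem:mart}
For each $v\ne0$, let $\Phi_v=\Phi_{-v}\colon\R^d\to\R$ be $(K/|v|)$-Lipschitz, and set
\begin{equation}\label{eq:h}
h_v(z)=\Phi_v(z)-\tfrac12\big(\Phi_v(z+v)+\Phi_v(z-v)\big).
\end{equation}
Let $F$ be a tree of height $J$, and write $H_y=\sum_{i=1}^Jh_{v_i(y)}$ for $y\in F$. Then, with $t=1/((q+q')K^2)$, every non-negative $f\in L^q(\R^d)$ satisfies
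\[
\|\nu_F*f\|_{L^q}\le\|f\|_{L^q}^{1-t}\Big(e^{3J}\max_{y\in F}\big\|e^{-H_y}f\big\|_{L^q}\Big)^t.
\]
\end{lem}

\begin{proof}
Let $\E$ denote the average over $y\in F$, and define
\[
A_y(z)=\sum_{i=1}^J\big(\Phi_{v_i}(z-a_i)-\Phi_{v_i}(z-b_i)\big),\qquad
B_y(z)=\frac12\sum_{i=1}^J\big(\Phi_{v_i}(z+v_i)-\Phi_{v_i}(z-v_i)\big).
\]
Fix $z$. In each sum, the $i$-th term is determined by $F_i$, is at most $K$ in absolute value, and changes sign when $a_i$ and $b_i$ are exchanged. Given $F_{i-1}$, its two halves are equally likely to be $F_i$, and switching between them exchanges $a_i$ and $b_i$. So both sums are martingales, and conditioning on $F_{J-1},\dots,F_0$ in turn gives
\begin{equation}\label{eq:azuma}
\E\,e^{uA_y(z)},\ \ \E\,e^{uB_y(z)}\ \le\ \cosh(uK)^J\le e^{u^2K^2J/2}\qquad(u\in\R).
\end{equation}
Next we evaluate $A_y$ at $z+y$. Since $y-b_i=(y-a_i)+v_i$, the Lipschitz bound and \eqref{eq:lacunary} yield
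\begin{equation}\label{eq:key}
A_y(z+y)\ge\sum_{i=1}^J\big(\Phi_{v_i}(z)-\Phi_{v_i}(z+v_i)-2\big)=H_y(z)-B_y(z)-2J.
\end{equation}

By H\"older's inequality and \eqref{eq:azuma} with $u=q't$,
\[
\nu_F*f(z)=\E f(z-y)\le e^{q't^2K^2J/2}\Big(\E\,f(z-y)^qe^{-qtA_y(z)}\Big)^{1/q}.
\]
Take $L^q$-norms, replace $z$ by $z+y$ in the integral, and use \eqref{eq:key}:
\[
\|\nu_F*f\|_{L^q}\le e^{q't^2K^2J/2+2tJ}\Big(\E\int f^qe^{-qtH_y}e^{qtB_y}\dd z\Big)^{1/q}.
\]
By H\"older's inequality with exponents $1/t$ and $1/(1-t)$, the last factor is at most
\[
\Big(\E\int f^qe^{-qH_y}\dd z\Big)^{t/q}\Big(\int f^q\,\E\,e^{qtB_y/(1-t)}\dd z\Big)^{(1-t)/q}
\le\max_y\big\|e^{-H_y}f\big\|_{L^q}^t\,\|f\|_{L^q}^{1-t}\,e^{qt^2K^2J},
\]
where we used \eqref{eq:azuma} and $t\le1/2$. The exponential factors multiply to at most $e^{(q+q')t^2K^2J+2tJ}=e^{3tJ}$.
\end{proof}

\subsection{The flattening theorem}

When $\|\nu\|_1=1$ and $\|\nu\|_q\le r^{2\sigma}$, the next statement is the flattening estimate of \cite[Theorem 3.7]{CS}.

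\begin{thm}\label{thm:flat}
For every $\sigma>0$ there is $\kappa>0$ with the following property. If $\sx\in\sX$, $0<r\le1$, and $\nu$ is a measure on an $r$-separated subset of a ball of radius $1$, then
\[
M_r(\nu*\mu_\sx)\ll_\sigma r^{\gamma+\kappa}\|\nu\|_1+r^{\gamma-\sigma}\|\nu\|_q.
\]
\end{thm}

\begin{proof}
Write $\mu=\mu_\sx$. Put $\alpha=\sigma/(8d)$ and $\eps=\alpha\eta/8$. We will take $N$ large in terms of $\sigma$, $q$ and the model, and in particular so large that $K^\alpha\ge2$. Let $k\ge1$ be the least integer with $K^kr>1$, and let $J=\lceil\alpha k\rceil$. Then
\begin{equation}\label{eq:J}
2^k\le K^J,\qquad r^{-\alpha}\le K^J\le K^{1+\alpha}r^{-\alpha}.
\end{equation}
Call a tree \emph{admissible} if it has height $J$, has diameter at most $1/N$, and is contained in $\supp\nu$.

\smallskip
\emph{Step 1: the choice of $\Phi_v$.} Let $U_v=\log\mu^{[|v|]}$, which is $(1/|v|)$-Lipschitz, and set
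\[
\Phi_v(z)=\frac1N\sum_{p=1}^N\sum_{|j|<p}(p-|j|)\,U_v(z+jv).
\]
Then $\Phi_v=\Phi_{-v}$. Since $\sum_{|j|<p}(p-|j|)=p^2\le K$, the function $\Phi_v$ is $(K/|v|)$-Lipschitz. The sequence $c_j=\max\{p-|j|,0\}$ satisfies $c_j-\frac12(c_{j+1}+c_{j-1})=0$, except for the value $1$ at $j=0$ and the value $-\frac12$ at $j=\pm p$. So \eqref{eq:h} becomes
\[
h_v=U_v-\ell_v*U_v.
\]
In particular $h_v$ is $(2/|v|)$-Lipschitz, and by Jensen's inequality
\begin{equation}\label{eq:jensen}
e^{-h_v}\mu^{[|v|]}=\exp(\ell_v*U_v)\le(\ell_v*\mu)^{[|v|]}.
\end{equation}

\smallskip
\emph{Step 2: admissible trees flatten $\mu$.} Let $F$ be admissible and $y\in F$. Put $s_0=1$ and $w_0=1$, and for $1\le i\le J$ put $s_i=|v_i(y)|$ and $w_i=w_{i-1}e^{-h_{v_i}}$. By admissibility and \eqref{eq:lacunary}, we have $Ns_i\le s_{i-1}$ and $s_J\ge r$. Since $\sum_{1\le j\le i}2/s_j\le4/s_i$, each $w_i$ is an $s_i$-weight. Applying \eqref{eq:jensen}, \eqref{eq:gain} and \eqref{eq:step} in this order,
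\begin{align*}
M_{s_i}(\mu;w_i)\le M_{s_i}(\ell_{v_i}*\mu;w_{i-1})
&\ll N^{-\gamma-\eta}M_{Ns_i}(\mu;w_{i-1})\\
&\ll_\eps N^{-\eta}(s_i/s_{i-1})^{\gamma-\eps}M_{s_{i-1}}(\mu;w_{i-1}).
\end{align*}
Multiply these $J$ inequalities, and use \eqref{eq:step} once more to pass from $s_J$ to $r$. As $w_J=e^{-H_y}$ and $M_1(\mu)\ll1$, we get
\[
M_r(\mu;e^{-H_y})\le C_\eps^{J+1}N^{-\eta J}r^{\gamma-\eps},
\]
where $C_\eps$ does not depend on $N$. We now fix $N$ so large that also $e^3C_\eps\le N^{\eta/2}$. By \eqref{eq:J},
\[
e^{3J}M_r(\mu;e^{-H_y})\le C_\eps K^{-\eta J/4}r^{\gamma-\eps}\le C_\eps r^{\gamma+\eps}.
\]
Let $t$ be as in Lemma~\ref{lem:mart}, and put $\kappa=t\eps/2$. By Proposition~\ref{prop:cocycle}(2), $M_r(\mu)\ll_\sigma r^{\gamma-\kappa}$. Lemma~\ref{lem:mart} with $f=\mu^{[r]}$ therefore gives
\begin{equation}\label{eq:tree}
M_r(\nu_F*\mu)\ll_\sigma r^{(1-t)(\gamma-\kappa)+t(\gamma+\eps)}\le r^{\gamma+\kappa}.
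\end{equation}

\smallskip
\emph{Step 3: decomposing $\nu$.} As long as the support contains an admissible tree $F$, subtract the largest multiple of $\nu_F$ that leaves a positive measure. Each subtraction removes an atom, so the process stops, with
\[
\nu=\sum_Fc_F\nu_F+\rho,\qquad c_F\ge0,\qquad\sum_Fc_F\le\|\nu\|_1,
\]
where $\supp\rho$ contains no admissible tree. By \eqref{eq:tree}, the sum over $F$ contributes $O_\sigma(r^{\gamma+\kappa}\|\nu\|_1)$ to $M_r(\nu*\mu)$.

Split $\supp\rho$ into $O_\sigma(1)$ sets of diameter at most $1/N$. By Lemma~\ref{lem:count} and \eqref{eq:J}, each has at most $K^{4dJ}\ll_\sigma r^{-\sigma/2}$ points. Every atom of $\rho$ has mass at most $\|\nu\|_q$, so $\|\rho\|_1\ll_\sigma r^{-\sigma/2}\|\nu\|_q$. Since $M_r(\mu)\ll_\sigma r^{\gamma-\sigma/2}$, we conclude that
\[
M_r(\rho*\mu)\le\|\rho\|_1M_r(\mu)\ll_\sigma r^{\gamma-\sigma}\|\nu\|_q.\qedhere
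\]
\end{proof}

\subsection{End of the proof of Theorem \ref{thm:main}}\label{subsec:end}

It remains to prove \eqref{eq:goal}. By Proposition~\ref{prop:cocycle}(1), the ergodic theorem and exponential separation, there are $\sx\in\sX$, an integer $R\ge1$ and an infinite set of $n$ such that:
\begin{itemize}
\item $M_s(\mu_\sx)=s^{\gamma+o(1)}$ as $s\to0$;
\item for $n$ in this set, $\supp\mu_{\sx,n}$ is $\lambda^{(R+1)n}$-separated, and
\[
\|\mu_{\sx,n}\|_q=\prod_{i<n}\|\Delta(\bT^i\sx)\|_q=\lambda^{n(\gamma^\sym+o(1))}.
\]
\end{itemize}
Fix $\sigma>0$, take $n$ in the set, and put $r=\lambda^{Rn}$. For $Q$ in a grid of cubes of diameter $\lambda^n$, let
\[
\nu_Q=\mu_{\sx,n}|_Q,\qquad\theta_Q=\nu_Q*S_{\lambda^n}\mu_{\bT^n\sx}.
\]
Then $\mu_\sx=\sum_Q\theta_Q$, and $\theta_Q$ is supported within $2\lambda^n$ of the centre of $Q$. Theorem~\ref{thm:flat}, applied to $S_{\lambda^{-n}}\nu_Q$ and $\bT^n\sx$, gives
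\[
M_{\lambda^nr}(\theta_Q)\ll_\sigma r^{\gamma+\kappa}\mu_{\sx,n}(Q)+r^{\gamma-\sigma}\|\nu_Q\|_q.
\]
By Lemmas~\ref{lem:local} and~\ref{lem:grid}, together with \eqref{eq:coarse},
\[
M_{\lambda^nr}(\mu_\sx)\ll\Big(\sum_QM_{\lambda^nr}(\theta_Q)^q\Big)^{1/q}
\ll_\sigma r^{\gamma+\kappa}M_{\lambda^n}(\mu_\sx)+r^{\gamma-\sigma}\|\mu_{\sx,n}\|_q.
\]
Letting $n\to\infty$ and comparing exponents of $\lambda^n$, we find
\[
(R+1)\gamma\ge\min\big\{(R+1)\gamma+R\kappa,\ R(\gamma-\sigma)+\gamma^\sym\big\}.
\]
Since $\kappa>0$, this forces $\gamma\ge\gamma^\sym-R\sigma$. As $\sigma$ is arbitrary, \eqref{eq:goal} holds, and Theorem~\ref{thm:main} is proved.\qed

\section{On the continuity condition}\label{sec:example}

This section is not needed for the proof. It shows that \eqref{eq:C} cannot be omitted from Theorem~\ref{thm:main}.

\begin{prop}
There is a pleasant model on $\R$, with $\Delta$ weak$^*$ continuous, that satisfies exponential separation and is $q$-unsaturated on lines for every $q>1$, but has a point $\sx$ with $\limsup_mD_m(\sx)>D_\cX(q)$.
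\end{prop}

\begin{proof}
Let $p_0=1$ and $p_k=10^kp_{k-1}$. Let $\sX=\varprojlim\Z/p_k\Z$ be the odometer, with $\bT\sx=\sx+1$ and Haar measure $\bP$. Write its points as $\sx=\sum_{k\ge1}\sx_kp_{k-1}$, with digits $0\le\sx_k<10^k$. Let $W_k$ be the set where $\sx_1,\dots,\sx_{k-1}\ge2$ and $\sx_k=0$. The sets $W_k$ are clopen and pairwise disjoint, and so are the sets $W_k+p_{k-1}$. Define
\[
\lambda=\tfrac12,\qquad a=\sum_{k\ge1}2^{-p_{k-1}}\mathbf 1_{W_k},\qquad\Delta(\sx)=\tfrac12\big(\delta_0+\delta_{a(\sx)}\big).
\]
The function $a$ is continuous, so the model is pleasant. By Proposition~\ref{prop:upper},
\[
D_\cX(q)\le D^\sym_\cX(q)=\bP\Big(\bigcup_kW_k\Big)\le\tfrac19.
\]
In particular, the model is $q$-unsaturated on lines.

Let $I(\sx)$ be the set of integers $j=i+p_{k-1}$ with $i\ge0$, $k\ge1$ and $\sx+i\in W_k$. Each such $j$ determines $k$ and $i$, because $\sx+j\in W_k+p_{k-1}$. So $\mu_\sx$ is the law of $\sum_{j\in I(\sx)}\xi_j2^{-j}$, where the $\xi_j$ are independent fair bits, and
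\[
D_m(\sx)=|I(\sx)\cap[1,m]|/m.
\]

By the Borel--Cantelli lemma, almost every $\sx$ has $\sx_l\notin\{0,10^l-1\}$ for all large $l$. For such $\sx$, large $k$ and $0\le i<p_k$, all digits of $\sx+i$ beyond the $k$-th are non-zero, so $\sx+i\notin W_l$ for $l>k$. Hence, for $n=p_k$, the exponents $j$ that contribute to $\mu_{\sx,n}$ are distinct and less than $2n$. This gives exponential separation with $R=2$.

Finally, at least $\frac79p_{k-1}$ of the integers $0\le i<p_{k-1}$ lie in $W_k$. Thus $D_m(0)\ge\frac7{18}>\frac19$ for every $m$ of the form $2p_{k-1}$.
\end{proof}

\end{document}
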